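\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\La{\Lambda}
\def\w{\omega}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Riesz bases on all unions in a partition]{Riesz Bases of Exponentials on All Unions in a Partition of an Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every partition of $[0,1)$ into intervals $I_1,\dots,I_n$ there is a partition of $\Z$ into sets $\La_1,\dots,\La_n$ such that, for every set of indices $J$, the exponentials with frequencies in $\bigcup_{j\in J}\La_j$ form a Riesz basis of $L^2(\bigcup_{j\in J}I_j)$. No arithmetic condition is imposed on the endpoints.

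This solves the problem of hierarchical Riesz bases for intervals. Earlier results required either that the indices in $J$ be consecutive, or that the intervals be separated and have rationally independent endpoints.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to choose Riesz bases of exponentials for several intervals at once, in such a way that joining any of the bases produces a Riesz basis for the union of the corresponding intervals.

Orthogonal bases are too rigid for this purpose. Their existence is tied to tiling \cite{F}, and on an interval of irrational length no two exponentials with integer frequencies are orthogonal. Write $e_\la(x)=e^{2\pi i\la x}$ and $E(\La)=\{e_\la:\la\in\La\}$. The system $E(\La)$ is a {\bf Riesz basis} of $L^2(\Omega)$ when the synthesis operator
\[
\{c_\la\}\longmapsto\sum_{\la\in\La}c_\la e_\la
\]
is an isomorphism from $\ell^2(\La)$ onto $L^2(\Omega)$. Equivalently, the functions in the Paley-Wiener space $PW_\Omega$ can be stably sampled and freely interpolated on $\La$ (see \cite{Y}).

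K. Seip \cite{S} showed that every subinterval of $[0,1)$ has such a basis with $\La\subset\Z$, and G. Kozma and S. Nitzan \cite{KN} extended this to finite unions of intervals. Bounded multi-tiles also have Riesz bases of exponentials \cite{GL,Ko,AAC}. C. Cabrelli and D. Carbajal \cite{CC} replaced boundedness by an arithmetic condition, under which all the fibers of the problem are governed by finitely many invertible submatrices of one Fourier matrix. In the negative direction, Kozma, Nitzan and A. Olevskii \cite{KNO} found a set with no Riesz basis of exponentials. Very recently J. Ortega-Cerd\`a \cite{OC} and Z. Wan \cite{W} showed that disks and triangles have none either.

The union of Riesz bases for two disjoint sets need not be a Riesz basis for the union of the sets. This leads to the problem of {\it hierarchical} Riesz bases, studied in \cite{PRW,CL}. Given disjoint intervals $I_1,\dots,I_n\subset[0,1)$, are there disjoint sets $\La_1,\dots,\La_n\subset\Z$ such that $E(\bigcup_{j\in J}\La_j)$ is a Riesz basis of $L^2(\bigcup_{j\in J}I_j)$ for every $J$? In terms of sampling, each frequency band should own a fixed set of sampling times, which can be used no matter which other bands are active.

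Two partial answers are known (see \cite{L} for a recent account). G. Pfander, S. Revay and D. Walnut \cite{PRW} treated every partition of $[0,1)$ into intervals, and obtained the conclusion for the sets $J$ of consecutive indices. A. Caragea and D. G. Lee \cite{CL} obtained it for all $J$, provided that $1$ and the $2n$ endpoints are linearly independent over $\Q$. That hypothesis excludes intervals that touch, intervals of equal length, and rational endpoints.

We answer the question affirmatively in all cases. Since the gaps between the intervals can be added to the family, it is enough to consider partitions.

\begin{theorem}\label{main}
Let $I_1,\dots,I_n$ be a partition of $[0,1)$ into intervals of positive length. Then there is a partition of $\Z$ into sets $\La_1,\dots,\La_n$ such that, for every nonempty $J\subset\{1,\dots,n\}$, the system $E\big(\bigcup_{j\in J}\La_j\big)$ is a Riesz basis of $L^2\big(\bigcup_{j\in J}I_j\big)$.
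\end{theorem}

The theorem does not extend to infinite partitions, and the Riesz bounds cannot depend only on $n$ (see Remark \ref{sharp}).

The proof starts from the idea of \cite{CC}: we fiberize over a lattice and arrange, by arithmetic means, that finitely many submatrices of a Fourier matrix are invertible. Here the same choice of columns has to serve all the sets $J$, and the order of the matrix cannot in general be taken to be prime. We make this choice by an exchange argument, based on an estimate for the number of zeros of polynomials at roots of unity. This settles the case of rational endpoints. Next we move the endpoints slightly, keeping any prescribed rational relations among them, and compensate by transferring sparse sets of frequencies. This gives an open set of partitions for which the theorem holds. Finally, dilation by a suitable prime sends the given partition into that open set. This last step relies on the basic lemma of \cite{KN}, combined with Chebotar\"ev's theorem and equidistribution along the primes as in \cite{CL}.

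Section \ref{Pre} contains the notation and the facts on fiberization that we use. Rational partitions are treated in Section \ref{Rat}, and their perturbations in Section \ref{Short}. In Section \ref{Arb} we prove Theorem \ref{main}.

\section{Preliminaries}\label{Pre}

We identify $\T=\R/\Z$ with $[0,1)$ and write $\Z_N=\Z/N\Z$. For a family of sets indexed by $j$, the subscript $J$ denotes the union over $j\in J$. The {\bf Fourier matrix} of order $N$ is $\F_N=(e^{2\pi i rs/N})_{r,s\in\Z_N}$, and $\F_N[R,S]$ is its submatrix with rows in $R$ and columns in $S$. Chebotar\"ev's theorem says that all the square submatrices of $\F_N$ are invertible when $N$ is prime (see \cite{Fr,T}).

\subsection{Hierarchical partitions}

\begin{definition}
A set $\La\subset\Z$ is a {\bf Riesz spectrum} for $\Omega\subset\T$ if $E(\La)$ is a Riesz basis of $L^2(\Omega)$. A partition of $\T$ into arcs $I_1,\dots,I_n$ is {\bf hierarchical} if $\Z$ has a partition $\La_1,\dots,\La_n$ such that $\La_J$ is a Riesz spectrum for $I_J$ for every nonempty $J$.
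\end{definition}

Rotations preserve this property. The case $J=\{1,\dots,n\}$ is trivial, so from now on $n\ge2$ and $J$ is nonempty and proper.

\begin{remark}\label{data}
The set $\La$ is a Riesz spectrum for $\Omega$ if and only if
\[
\Phi_{\Omega,\La}:L^2(\T)\to L^2(\Omega)\oplus\ell^2(\Z\setminus\La),\qquad h\mapsto\big(h|_\Omega,\ \widehat h|_{\Z\setminus\La}\big),
\]
is an isomorphism. Indeed, in terms of the Fourier coefficients this map is block triangular, and its diagonal blocks are the synthesis operator and the identity.
\end{remark}

\subsection{Fiberization}

Fix $N\in\N$. For $h\in L^2(\T)$, $\w\in[0,1)$ and $r,s\in\Z_N$, put
\[
u_s(\w)=\sum_{\la\equiv s\ (\mathrm{mod}\ N)}\widehat h(\la)\,e_{\la/N}(\w),\qquad v_r(\w)=h\Big(\frac{\w+r}{N}\Big).
\]
For each $s$, the exponentials in the sum form an orthonormal basis of $L^2(0,1)$. Hence $h\mapsto u$ is unitary from $L^2(\T)$ onto $L^2([0,1),\C^N)$, and
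\begin{equation}\label{fiber}
v(\w)=\F_N\,u(\w).
\end{equation}
The {\bf fiber of order $N$} of $\Omega\subset\T$ is $\Omega_\w=\{r\in\Z_N:(\w+r)/N\in\Omega\}$. To restrict $h$ to $\Omega$ is to keep the coordinates $v_r(\w)$ with $r\in\Omega_\w$.

When integers $0\le\kappa<q$ are given, we write $S^{(\kappa)}=\{s:\kappa+qs\in S\}$. This is a subset of $\Z$ if $S\subset\Z$, and a subset of $\Z_{N/q}$ if $S\subset\Z_N$ and $q$ divides $N$.

In the next proposition, (i) is a special case of the criterion used in \cite{AAC,CC}, and (iii) is a special case of the lemma of \cite{KN} in the form given in \cite{CL}.

\begin{proposition}\label{basic}
Let $\Omega\subset\T$ be measurable.
\begin{enumerate}
\item[(i)] If $\Omega_\w=R$ for all $\w$, then $S+N\Z$ is a Riesz spectrum for $\Omega$ if and only if $\F_N[R,S]$ is invertible.
\item[(ii)] If $\Omega+1/q=\Omega$, then $\La$ is a Riesz spectrum for $\Omega$ if and only if each $\La^{(\kappa)}$, $0\le\kappa<q$, is a Riesz spectrum for $q\Omega\subset\T$.
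\item[(iii)] Let $N$ be prime and $S\subset\Z_N\setminus\{0\}$. If $\#\Omega_\w=\#S+\chi_{\Omega'}(\w)$ and $\La'$ is a Riesz spectrum for $\Omega'$, then $(S+N\Z)\cup N\La'$ is a Riesz spectrum for $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), the synthesis operator becomes multiplication by $\F_N[R,S]$.

For (ii) take $N=q$. The fiber is $\Z_q$ over $q\Omega$ and is empty elsewhere. Since $\F_q$ is invertible, the synthesis operator is equivalent to the direct sum of the maps that send the coefficients to $u_\kappa|_{q\Omega}$. Up to the factors $e_{\kappa/q}$, these are the synthesis operators of the sets $\La^{(\kappa)}$.

In (iii), the functions $u_s$, $s\in S$, are arbitrary and $u_0$ has frequencies in $\La'$. Let $R_\w$ consist of the first $\#S$ elements of $\Omega_\w$. The finitely many matrices $\F_N[R_\w,S]$ are invertible, so we can eliminate the $u_s$, $s\in S$. The Schur complement is $u_0\mapsto(gu_0)|_{\Omega'}$, where
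\[
g(\w)=\pm\frac{\det\F_N[\Omega_\w,S\cup\{0\}]}{\det\F_N[R_\w,S]}.
\]
It is an isomorphism, because $g$ takes finitely many values, all nonzero.
\end{proof}

\begin{example}
Consider the partition with endpoints $0,\alpha,\frac12,\frac12+\alpha,1$. The set $I_1\cup I_3$ is invariant under a half turn. By (ii), the even part and the odd part of $\La_1\cup\La_3$ must each give a Riesz spectrum for $[0,2\alpha)$. Dilating the endpoints by an odd prime does not remove this symmetry. For this reason we will have to work with Fourier matrices of composite order, and to keep track of residue classes.
\end{example}

\subsection{Three classical facts}

A set $\Gamma\subset\R$ is {\bf $\Delta$-separated} if its distinct points are at distance at least $\Delta$.

\begin{enumerate}
\item[(F1)] If $\Gamma$ is $1/K$-separated, then the synthesis operator $\ell^2(\Gamma)\to L^2(0,K)$ has norm $O_K(1)$. Moving each frequency by at most $\varepsilon\le1$ changes the operator by $O_K(\varepsilon)$ in norm, as one sees by expanding the perturbation in a power series (see \cite{Y}).
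\item[(F2)] If $\Gamma$ is $\Delta$-separated, then the matrix with entries $1/(\gamma-\gamma')$ for $\gamma\neq\gamma'$, and zero diagonal, has norm at most $\pi/\Delta$ on $\ell^2(\Gamma)$ \cite{MV}.
\item[(F3)] If $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$ and $Q\in\N$, then the points $p\alpha$, with $p$ prime and $p\equiv1\pmod Q$, are dense in $\T^d$.
\end{enumerate}

The last fact follows from Vinogradov's theorem that $\sum_{p\le x}e^{2\pi ip\beta}=o(\pi(x))$ for irrational $\beta$ (see \cite{IK}). Apply it to $\beta=\langle k,\alpha\rangle+c/Q$ with $k\in\Z^d\setminus\{0\}$ and $c\in\Z$, and use the prime number theorem in progressions and Weyl's criterion.

\section{Rational Partitions and Fourier Matrices}\label{Rat}

We begin with a substitute for Chebotar\"ev's theorem in order $Qp$. The reduction modulo a prime follows Frenkel's proof \cite{Fr} of that theorem. The counting of zeros by a Wronskian is a classical device, used for instance in \cite{BM}.

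\begin{lemma}\label{zeros}
Let $K\in\N$, and let $X$ be a nonempty proper subset of $\Z_Q$ that is not invariant under any nonzero translation. Put $k=\#X$. The following holds for all large primes $p$, with $N=Qp$ and $\zeta=e^{2\pi i/N}$.

Let $G(z)=\sum_{r=0}^{N-1}g_rz^r$ be a nonzero complex polynomial whose exponents are, in $\Z_N$, within distance $K$ of
\[
X_p=\{xp+t:\ x\in X,\ 0\le t<p\}.
\]
For $c\in\Z_Q$, let $n_c$ be the number of $s\in\Z_N$ with $s\equiv c\pmod Q$ and $G(\zeta^s)=0$. If $n_c\ge kp/Q-K$ for all $c$, then $n_c\le kp/Q+Q(3K+Q)$ for all $c$.
\end{lemma}

\begin{proof}
The conditions on the exponents and the equations $G(\zeta^s)=0$ form a linear system over $\Q(\zeta)$. Replacing $G$ by another nonzero solution can only increase the $n_c$, so we may assume that $g_r\in\Q(\zeta)$. Let $\mathfrak p$ be a prime ideal of $\Z[\zeta]$ above $p$, with residue field $\mathbb F$. Scale $G$ so that its coefficients are $\mathfrak p$-integral and one of them is a unit. The image $\eta$ of $\zeta$ in $\mathbb F$ has order $Q$, since $p\nmid Q$. Hence the reduction $\overline G\in\mathbb F[z]$ is nonzero and vanishes to order at least $n_c$ at $\eta^c$.

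We first remove the exponents outside $X_p$. Let $\partial=z\,\frac{d}{dz}$ and
\[
H=\prod_{i=-K}^{K}(\partial-i)\,\overline G.
\]
This operator kills exactly the monomials whose exponent is within $K$ of a multiple of $p$. So the exponents of $H$ lie in $X_p$, and $H$ vanishes to order at least $n_c-2K-1$ at $\eta^c$.

We claim that $H\ne0$. Otherwise $\overline G$ has at most $2K+1$ exponents in each class modulo $Q$, and they are distinct modulo $p$. For large $p$ we have $\partial^b\overline G(\eta^c)=0$ for all $c$ and $0\le b\le2K$. Inverting the Fourier transform in $c$ gives
\[
\sum_{r\equiv t\ (\mathrm{mod}\ Q)}\overline g_r\,r^b=0,\qquad t\in\Z_Q,\quad 0\le b\le 2K.
\]
These are Vandermonde systems, so $\overline G=0$, a contradiction.

Write $H=\sum_{x\in X}z^{xp}h_x(z)$ with $\deg h_x<p$, and put $H_c=\sum_{x\in X}\eta^{cxp}h_x$. Since $z^p-\eta^{cp}=(z-\eta^c)^p$ and $n_c\le p$, the polynomial $H_c$ also vanishes to order at least $n_c-2K-1$ at $\eta^c$. Let $\ell\ge1$ be the dimension of the span of the $h_x$, and let $Y=\{c:H_c\neq0\}$.

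The Wronskian of a basis of this span does not depend on the basis, up to a nonzero factor, and has degree at most $\ell p$. It is not zero: for a monic basis with degrees $d_1<\dots<d_\ell<p$, its leading coefficient is $\prod_{i<j}(d_j-d_i)$. For $c\in Y$ we can include $H_c$ in a basis, so the Wronskian vanishes to order at least $n_c-2K-\ell$ at $\eta^c$. Therefore
\begin{equation}\label{wronski}
\sum_{c\in Y}(n_c-2K-\ell)\le\ell p.
\end{equation}

Next we show that
\begin{equation}\label{trace}
\ell Q\le k\,\#Y,\quad\text{with equality only if }Y=\Z_Q.
\end{equation}
The vectors of coefficients of $(h_x)_{x\in X}$ span a subspace of $\mathbb F^X$ of dimension $\ell$, which is annihilated by the reduction of $\F_Q[\Z_Q\setminus Y,X]$. A large prime $p$ does not divide the norm of any n nonzero minor of $\F_Q$, so the complex kernel of this matrix has dimension at least $\ell$ too.

Let $P$ be the orthogonal projection of $\C^Q$ onto the vectors supported in $X$, and let $\Pi$ be the one onto the vectors $g$ with $\F_Qg$ supported in $Y$. The positive operator $P\Pi P$ has trace $k\,\#Y/Q$, and has the eigenvalue $1$ with multiplicity at least $\ell$. This gives the inequality. In the case of equality $P\Pi P$ is a projection, so $P$ and $\Pi$ commute. In the Fourier basis this means that $Y$ is invariant under translation by each point in the support of $\F_Q\chi_X$. By the hypothesis on $X$, that support generates $\Z_Q$. Thus \eqref{trace} holds.

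If $k\,\#Y\ge\ell Q+1$, the left side of \eqref{wronski} is at least $\ell p+p/Q-Q(3K+Q)$, which is impossible for large $p$. Hence $Y=\Z_Q$ and $\ell=k$. Now \eqref{wronski} gives $\sum_cn_c\le kp+Q(2K+Q)$, and the lower bounds on the $n_c$ finish the proof.
\end{proof}

We now describe the submatrices that will be needed. Let $0=b_0<\dots<b_n=1$ be multiples of $1/Q$, and let $I^0_j=[b_{j-1},b_j)$. Indices are taken modulo $n$. Let $q_J$ be the order of the group of rotations that preserve $I^0_J$. This group acts freely on the boundary of $I^0_J$, so $q_J\le n$ and $q_J$ divides $Q$. Fix integers $M\ge0$ and $M_1,\dots,M_n\in[0,M]$ such that
\begin{equation}\label{compatible}
M_i=M_j\quad\text{whenever } q_J(b_i-b_j)\in\Z\text{ for some }J.
\end{equation}
They will record how far the endpoints are moved.

Let $N=Qp$, where $p\nmid Q$ is prime. Put
\[
R_{0,j}=\{r\in\Z_N:r/N\in I^0_j\},\qquad r_j=Nb_j\in R_{0,j+1}.
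\]
For $1\le m\le M$, the partition $R_{m,1},\dots,R_{m,n}$ of $\Z_N$ is obtained from this one by moving $r_j$ from part $j+1$ to part $j$, for all $j$ with $m\le M_j$. By \eqref{compatible}, each $R_{m,J}$ is invariant under translation by $N/q_J$. We denote its image in $\Z_{N/q_J}$ by $\overline R_{m,J}$.

There is a permutation $\sigma$ of $\Z_Q$ that, for every divisor $q$ of $Q$, maps each coset of the subgroup of order $q$ onto a complete system of residues modulo $q$. If $Q$ is a power of a prime, reverse the digits in the base given by that prime. In general, use the Chinese remainder theorem.

Fix $\sigma$, and call a permutation $\varphi$ of $\Z_N$ {\bf balanced} if $\varphi(r)\equiv\sigma(r\bmod Q)\pmod Q$ for all $r$. A coset of the subgroup of order $q$ of $\Z_N$ reduces bijectively to such a coset in $\Z_Q$. Hence a balanced $\varphi$ satisfies, with $q=q_J$,
\begin{equation}\label{counts}
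\#\varphi(R_{m,J})^{(\kappa)}=\#\overline R_{m,J},\qquad0\le\kappa<q,\quad0\le m\le M.
\end{equation}

\begin{proposition}\label{finite}
For every large prime $p$ there is a balanced $\varphi$ such that the matrices
\begin{equation}\label{tests}
\F_{N/q}\big[\,\overline R_{m,J}\,,\ \varphi(R_{0,J}\,\triangle\, Z)^{(\kappa)}\big],\qquad q=q_J,
\end{equation}
have maximal rank for all $J$, $0\le\kappa<q$, $0\le m\le M$ and $Z\subset\{r_1,\dots,r_n\}$.
\end{proposition}

\begin{proof}
The number of these matrices, and all implied constants below, are independent of $p$ and $\varphi$. Write one of them as $\F_{N'}[R,S]$, where $N'=Q'p$ and $Q'=Q/q$, and let $\zeta=e^{2\pi i/N'}$. Put
\[
X=\{x\in\Z_{Q'}:x/Q'\in qI^0_J\}.
\]
By the definition of $q$, neither $X$ nor its complement $X^c$ is invariant under a nonzero translation. The sets $R$ and $R^c$ lie within distance $1$ of $X_p$ and $(X^c)_p$, respectively. Since $R_{0,J}$ is a union of at most $n$ arcs and $\varphi$ is balanced, $S$ has $p\,\#X/Q'+O(1)$ elements in each class modulo $Q'$. Lemma \ref{zeros} therefore gives the following.
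\begin{enumerate}
\item[$(*)$] If $G\ne0$ has exponents in $R$ and $G(\zeta^s)=0$ for all but at most one $s\in S$, then $G(\zeta^s)=0$ for only $O(1)$ elements $s\notin S$. The same is true for the pair $R^c,S^c$.
\end{enumerate}

Consider the effect of replacing a column $s\in S$ by a column $s'\notin S$.

First, {\it the rank decreases for only $O(p)$ pairs $(s,s')$.} It cannot decrease if column $s$ is in the span of the other columns of $S$. Otherwise there is $G\ne0$ with exponents in $R$ that vanishes at $\zeta^t$ for all $t\in S\setminus\{s\}$. By $(*)$, all but $O(1)$ columns $s'$ are outside the span of $S\setminus\{s\}$.

Second, {\it if the rank is not maximal, it increases for all but $O(p)$ pairs.} In this case the rows are dependent, and $(*)$ shows that all but $O(1)$ columns $s'$ are outside the span of $S$. The columns are dependent too, so there is $u\neq0$ supported in $S$ with $\F_{N'}u$ supported in $R^c$. By Fourier inversion, $\overline{u_s}=G(\zeta^s)$ for a polynomial $G$ with exponents in $R^c$. The second part of $(*)$ gives $u_s\ne0$ for all but $O(1)$ elements $s\in S$, and each such column is in the span of the others.

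Choose a balanced $\varphi$ that maximizes the sum of the ranks of all the matrices \eqref{tests}. Suppose that one of them, given by $J,\kappa,m,Z$, does not have maximal rank. Fix a class modulo $Q$ that is congruent to $\kappa$ modulo $q_J$. In this class there are at least a constant times $p^2$ pairs with one element in $\varphi(R_{0,J}\triangle Z)$ and the other outside. Composing $\varphi$ with the transposition of such a pair gives a balanced permutation. In each matrix \eqref{tests}, this either leaves the set of columns unchanged or replaces one column. So, for large $p$, some pair increases one rank and decreases none. This is a contradiction.
\end{proof}

\begin{remark}
Take $M=0$ and $Z=\emptyset$. By \eqref{counts} and Proposition \ref{basic}(i),(ii), the periodic sets $\La_j=\varphi(R_{0,j})+N\Z$ prove Theorem \ref{main} for rational endpoints. In particular, for every $Q$ and every large prime $p$, the columns of $\F_{Qp}$ can be permuted so that all the principal submatrices made of whole $p\times p$ blocks are invertible.
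\end{remark}

\section{Short Intervals and Sparse Frequencies}\label{Short}

Throughout this section we fix $d\ge0$ and a word $\tau_1,\dots,\tau_M$ with letters in $\{1,\dots,d\}$. For $\theta\in(0,\infty)^d$, let $T_1(\theta),\dots,T_M(\theta)$ be the consecutive half-open intervals that start at $0$ and have lengths $\theta_{\tau_1},\dots,\theta_{\tau_M}$. When $d=0$ the word is empty, and the space of parameters is a point.

We first need a vector-valued result, in which real frequencies are allowed.

\begin{definition}
A {\bf coupling} is a family $W$ of matrices $W_{ml}:\C^{\nu_l}\to\C^{\nu_m}$, $1\le m,l\le M$, with every $W_{mm}$ invertible. We allow $\nu_m=0$. Given $\theta$ and separated sets $\Gamma_1,\dots,\Gamma_M\subset\R$, we define
\[
\cE(W):\bigoplus_l\ell^2(\Gamma_l,\C^{\nu_l})\to\bigoplus_mL^2(T_m(\theta),\C^{\nu_m}),\qquad
(\cE(W)c)_m=\sum_lW_{ml}\sum_{\gamma\in\Gamma_l}c_\gamma e_\gamma .
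\]
\end{definition}

\begin{lemma}\label{coupled}
Given finitely many couplings, there are $K\ge1$ and a nonempty bounded open set $U\subset(0,\infty)^d$ with the following property. For each $\theta\in U$ there are disjoint sets $\Gamma_1,\dots,\Gamma_M\subset\R$, with $1/K$-separated union, such that $\cE(W)$ is invertible and $\|\cE(W)^{-1}\|\le K$ for all the given $W$.
\end{lemma}

\begin{proof}
We use induction on $d$. There is nothing to prove for $d=0$.

Let $V\subset\{1,\dots,M\}$, and let $\rho:V\to\{0,\dots,M\}$ be strictly increasing. We claim that
\begin{equation}\label{generic}
\det\big(z_l^{\rho(m)}W_{ml}\big)_{m,l\in V}
\end{equation}
is a nonzero polynomial in $z_1,\dots,z_M$. Substitute $z_l=z^l$. By the rearrangement inequality, the terms of highest degree are those that match each block of rows with the corresponding block of columns. Their coefficients add up to $\prod_{m\in V}\det W_{mm}\ne0$. Consequently we can fix distinct numbers $z_l=e^{2\pi i s_l}$, $s_l\in\R$, such that none of the finitely many determinants \eqref{generic} vanishes.

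Let $V_1=\{m:\tau_m=1\}$, and call the other indices short. Take $\theta=(1,\delta\theta')$, and let $T'_l$ be the intervals defined by $\theta'$ and by the word with the letter $1$ deleted. Suppose that the intervals $\delta T'_l$ have total length less than $1$. We will choose
\[
\Gamma_m=s_m+\Z\quad(m\in V_1),\qquad\Gamma_l\subset s_l+\Z\quad(l\text{ short}).
\]
The functions $f_l=\sum_{\gamma\in\Gamma_l}c_\gamma e_\gamma$ satisfy $f_l(\w+1)=z_lf_l(\w)$. For $m\in V_1$, the restriction of $f_m$ to $[0,1)$ is an arbitrary square integrable function.

Let $\w\in[0,1)$. If $\w\in\delta T'_l$, the points $\w,\w+1,\dots$ meet exactly the intervals $T_m(\theta)$ with $m\in V_1\cup\{l\}$, once each and in increasing order. For all other $\w$ they meet, in the same way, those with $m\in V_1$. At the point $\w+\rho(m)\in T_m(\theta)$, the value of $\cE(W)c$ is
\[
\sum_{l'}z_{l'}^{\rho(m)}W_{ml'}f_{l'}(\w).
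\]
By the choice of the $z_l$, the rows in $V_1$ allow us to eliminate the functions $f_m$, $m\in V_1$. The Schur complement sends the remaining coefficients to
\begin{equation}\label{schur}
\Big(\sum_{l'\text{ short}}W'_{ll'}f_{l'}\big|_{\delta T'_l}\Big)_{l\text{ short}},
\end{equation}
where the matrices $W'_{ll'}$ do not depend on $\w$, $\delta$ or $\theta'$. Moreover, $\det W'_{ll}$ is a quotient of two determinants \eqref{generic}, so $W'$ is a coupling.

Apply the induction hypothesis to the couplings $W'$. It gives an open set $U'$ and, for $\theta'\in U'$, sets $\Gamma'_l$. Obtain $\Gamma_l$ by moving each point of $\delta^{-1}\Gamma'_l$ to a nearest point of $s_l+\Z$. This is injective for small $\delta$. After the unitary dilation from $\delta T'_l$ to $T'_l$, (F1) shows that the operator \eqref{schur} is
\[
\sqrt\delta\,\big(\cE(W')+O(\delta)\big),
\]
uniformly for $\theta'\in U'$. Fix a small enough $\delta$. Then the operators $\cE(W)$ are invertible, uniformly in $\theta'$. The union of the $\Gamma_l$ lies in the fixed separated set $\bigcup_l(s_l+\Z)$. By dilation, the set $U=\{(t,t\delta\theta'):1<t<2,\ \theta'\in U'\}$ has the required property.
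\end{proof}

We return to integer frequencies. We will change the fibers of a multi-tile over the intervals $T_m$, and make a finite change in its periodic spectrum near each point of a sparse set.

\begin{definition}
A {\bf pattern} consists of an integer $N$, sets $S,R_0,\dots,R_M\subset\Z_N$ with $\F_N[R_0,S]$ invertible, and finite sets
\[
L_m^+\subset\Z\setminus(S+N\Z),\qquad L_m^-\subset S+N\Z,\qquad1\le m\le M.
\]
We write $R_m^+=R_m\setminus R_0$ and $R_m^-=R_0\setminus R_m$.
\end{definition}

In the equation $v=\F_Nu$, the coordinates $u_s$, $s\notin S$, and $v_r$, $r\in R_0$, can be prescribed freely. They determine the others by formulas
\begin{equation}\label{pivot}
\begin{aligned}
v_r&=\sum_{s'\notin S}A(r,s')u_{s'}+\sum_{r'\in R_0}B(r,r')v_{r'},&&r\notin R_0,\\
u_s&=\sum_{s'\notin S}C(s,s')u_{s'}+\sum_{r'\in R_0}D(s,r')v_{r'},&&s\in S.
\end{aligned}
\end{equation}
Let $\psi(t)=\int_0^1e_t(\w)\,d\w=(e^{2\pi it}-1)/(2\pi it)$. Reading the arguments of $A,B,C,D$ modulo $N$, define
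\begin{align*}
A_{ml}&=\big(A(r,\la)\big)_{r\in R_m^+,\ \la\in L_l^+},&
B_m&=\big(B(r,r')\big)_{r\in R_m^+,\ r'\in R_m^-},\\
C_m&=\Big(C(\mu,\la)\,\psi\big(\tfrac{\la-\mu}N\big)\Big)_{\mu\in L_m^-,\ \la\in L_m^+},&
D_{ml}&=\big(D(\mu,r')\big)_{\mu\in L_m^-,\ r'\in R_l^-}.
\end{align*}
We identify the cokernel of a matrix with the orthogonal complement of its range.

\begin{definition}
A pattern is {\bf nondegenerate} if, for every $m$, the compressions
\[
A_{mm}:\ker C_m\to\coker B_m,\qquad D_{mm}:\ker B_m\to\coker C_m
\]
are bijective.
\end{definition}

\begin{proposition}\label{perturb}
Given finitely many nondegenerate patterns, there is a nonempty open set of $\theta\in(0,\infty)^d$ with the following property. The intervals $T_m(\theta)$ have total length less than $1$, and there are disjoint sets $\Gamma_1,\dots,\Gamma_M\subset\Z$ such that, for each of the patterns,
\begin{equation}\label{spectrum}
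\La=\Big((S+N\Z)\setminus\bigcup_m(L_m^-+N\Gamma_m)\Big)\cup\bigcup_m(L_m^++N\Gamma_m)
\end{equation}
is a Riesz spectrum for the set $\Omega$ whose fiber of order $N$ is $R_m$ over $T_m(\theta)$ and $R_0$ elsewhere.
\end{proposition}

\begin{proof}
Each pattern gives two couplings. The first, $W$, is formed by the compressions $A_{ml}:\ker C_l\to\coker B_m$. The second, $\widetilde W$, has as its entry $(l,m)$ the adjoint of the compression $D_{ml}:\ker B_l\to\coker C_m$. Apply Lemma \ref{coupled} to all these couplings.

For $\theta'\in U$, let $\Gamma'_m$ be the resulting sets. Put $\theta=\delta\theta'$ and $T_m=T_m(\theta)$, and obtain $\Gamma_m$ by rounding $\delta^{-1}\Gamma'_m$ to nearest integers. For small $\delta$, the union of the $\Gamma_m$ is $1/(2K\delta)$-separated, and all the translates $L_m^\pm+N\gamma$, $\gamma\in\Gamma_m$, are disjoint. The estimates below are uniform in $\theta'\in U$.

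Fix a pattern. Let $\Omega^0$ be the set with constant fiber $R_0$, and let $\La^0=S+N\Z$. The map $\Phi_{\Omega^0,\La^0}$ of Remark \ref{data} is an isomorphism. The operator $\Phi_{\Omega,\La}\Phi_{\Omega^0,\La^0}^{-1}$ preserves the values of $h$ on $\Omega\cap\Omega^0$ and of $\widehat h$ outside $\La\cup\La^0$. Hence it is enough to prove that
\[
\cM:\big(\widehat h|_{\La\setminus\La^0},\ h|_{\Omega^0\setminus\Omega}\big)\longmapsto\big(h|_{\Omega\setminus\Omega^0},\ \widehat h|_{\La^0\setminus\La}\big)
\]
is invertible, where $h$ is determined by setting the preserved values equal to zero.

The variables of $\cM$ are
\[
c_{\la,\gamma}=\widehat h(\la+N\gamma)\quad(\la\in L_l^+,\ \gamma\in\Gamma_l),\qquad y_l=(v_r|_{T_l})_{r\in R_l^-}.
\]
By \eqref{fiber} and \eqref{pivot}, for $r\in R_m^+$ and $\w\in T_m$,
\begin{equation}\label{out1}
v_r(\w)=\sum_{l,\la,\gamma}A(r,\la)\,c_{\la,\gamma}\,e_{\gamma+\la/N}(\w)+\big(B_my_m(\w)\big)_r .
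\end{equation}
Likewise, for $\mu\in L_m^-$ and $\gamma'\in\Gamma_m$,
\begin{equation}\label{out2}
\begin{aligned}
\widehat h(\mu+N\gamma')={}&\sum_{l,\la,\gamma}C(\mu,\la)\,\psi\big(\gamma-\gamma'+\tfrac{\la-\mu}N\big)\,c_{\la,\gamma}\\
&+\sum_l\int_{T_l}\big(D_{ml}y_l(\w)\big)_\mu\,\overline{e_{\gamma'+\mu/N}(\w)}\,d\w .
\end{aligned}
\end{equation}

In the first sum of \eqref{out2}, the terms with $\gamma=\gamma'$ give the matrix $C_m$. For $\gamma\ne\gamma'$ and each of the finitely many values $t=(\la-\mu)/N$,
\[
\psi(\gamma-\gamma'+t)=\frac{e^{2\pi it}-1}{2\pi i(\gamma-\gamma')}+O\big(|\gamma-\gamma'|^{-2}\big).
\]
By (F2) and Schur's test, these terms define an operator of norm $O(\delta)$.

Now identify $L^2(T_m)$ with $L^2(T_m(\theta'))$ by the unitary dilation. The sum in \eqref{out1} and the integrals in \eqref{out2} acquire a factor $\sqrt\delta$, and their frequencies come within $O(\delta)$ of the corresponding points of the sets $\Gamma'_l$. By (F1),
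\[
\cM=\cM_0+\sqrt\delta\,\cM_1+O(\delta).
\]
Here $\cM_0$ applies $B_m$ at each point of $T_m(\theta')$ and $C_m$ at each point of $\Gamma_m$. The operator $\cM_1$ is uniformly bounded, and its compression from $\ker\cM_0$ to $\coker\cM_0$ is $\cE(W)\oplus\cE(\widetilde W)^*$.

Since $\cM_0$ is built from finitely many fixed matrices, it is invertible from $(\ker\cM_0)^\perp$ onto its closed range, with a uniform bound. For small $\delta$, the same is true of the corresponding block of $\cM$. The Schur complement of that block is
\[
\sqrt\delta\,\big(\cE(W)\oplus\cE(\widetilde W)^*\big)+O(\delta),
\]
which is invertible for small $\delta$. So, for one small fixed $\delta$, the open set $\delta U$ works for all the patterns.
\end{proof}

The next lemma produces nondegenerate patterns from the conclusion of Proposition \ref{finite}.

\begin{lemma}\label{nondeg}
Fix a pattern and an index $m\ge1$. Suppose that:
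\begin{enumerate}
\item[(i)] the elements of $L=L_m^+\cup L_m^-$ are distinct modulo $N$;
\item[(ii)] $\#L_m^+-\#L_m^-=\#R_m-\#R_0$;
\item[(iii)] $\F_N[R_0,S']$ and $\F_N[R_m,S']$ have maximal rank whenever $S\triangle S'$ consists of residues of elements of $L$.
\end{enumerate}
Replace each $\la\in L$ by $\la+Nx_\la$, with $x_\la\in\Z$. Then the two nondegeneracy conditions at $m$ hold for all $x=(x_\la)$ outside the zero set of a nonzero polynomial.
\end{lemma}

\begin{proof}
Only $C_m$ depends on $x$. With $\xi_\la=x_\la+\la/N$, its entries are
\[
\frac{C(\mu,\la)\,(e^{2\pi i(\la-\mu)/N}-1)}{2\pi i\,(\xi_\la-\xi_\mu)}.
\]
The numerators are nonzero. Indeed, if $C(\mu,\la)=0$, then prescribing $u_\la=1$ and all other free coordinates zero in \eqref{pivot} gives a vector in the kernel of $\F_N[R_0,(S\setminus\{\mu\})\cup\{\la\}]$, contrary to (iii).

Let $\nu$ be the number in (ii). By \eqref{pivot}, $\ker B_m$ is isomorphic to the kernel of $\F_N[R_m,S]$. Hence
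\[
\dim\ker B_m=\max(-\nu,0),\qquad\dim\coker B_m=\max(\nu,0).
\]

Suppose that $\nu\ge0$, and let $P$ be the projection onto $\coker B_m$. Both conditions hold if the square matrix $\left(\begin{smallmatrix}PA_{mm}\\C_m\end{smallmatrix}\right)$ is invertible. Any $\nu$ columns of $PA_{mm}$, indexed by $L'\subset L_m^+$, are independent: a relation among them would give, by \eqref{pivot}, a nonzero vector in the kernel of the square matrix $\F_N[R_m,S\cup L']$. Expanding the determinant along the rows of $C_m$, we obtain
\[
\sum_\iota c_\iota\prod_{\mu\in L_m^-}\frac1{\xi_{\iota(\mu)}-\xi_\mu},
\]
where $\iota$ runs over the injections $L_m^-\to L_m^+$ and every $c_\iota$ is nonzero. For distinct values of the $\xi_\la$, $\la\in L_m^+$, these products are linearly independent functions of the $\xi_\mu$. So the determinant is a nonzero rational function of $x$. By (i), its denominators do not vanish at integer points.

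If $\nu<0$, both conditions hold when the square matrix $\big(\,C_m\ \ D_{mm}|_{\ker B_m}\big)$ is invertible. Any $|\nu|$ rows of $D_{mm}|_{\ker B_m}$, indexed by $L'\subset L_m^-$, form an invertible matrix, because a vector in its kernel gives one in the kernel of $\F_N[R_m,S\setminus L']$. We expand along the columns of $C_m$ and conclude as before.
\end{proof}

\section{Arbitrary Partitions and Riesz Bases}\label{Arb}

We first show that every rational affine family of partitions contains an open set of hierarchical ones.

\begin{proposition}\label{open}
Let $a_j(t)=\rho_j+\langle k_j,t\rangle$ for $t\in\R^d$ and $0\le j\le n$, where $\rho_j\in\Q$, $k_j\in\Z^d$, $a_0\equiv0$ and $a_n\equiv1$. Suppose that
\[
O=\{t\in\R^d:a_0(t)<a_1(t)<\dots<a_n(t)\}
\]
is nonempty. Then the partition with endpoints $a_j(t)$ is hierarchical for all $t$ in some nonempty open subset of $O$.
\end{proposition}

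\begin{proof}
Choose a rational point $t^0\in O$ such that the numbers $b_j=a_j(t^0)$ satisfy
\begin{equation}\label{noaccident}
q(b_i-b_j)\notin\Z\qquad\text{whenever }k_i\ne k_j\text{ and }1\le q\le n.
\end{equation}
This excludes only a locally finite family of hyperplanes. Let $Q$ be a common denominator of the $b_j$.

Choose a basis $w_1,\dots,w_d$ of $\R^d$ consisting of integer vectors in one component of the complement of the hyperplanes $(k_i-k_j)^\perp$, $k_i\neq k_j$. Put $w(\theta)=\sum_i\theta_iw_i$. The order of the numbers $\langle k_j,w(\theta)\rangle$ is the same for all $\theta\in(0,\infty)^d$. Define
\[
\beta_j(\theta)=\langle k_j,w(\theta)\rangle-\min_i\langle k_i,w(\theta)\rangle .
\]
Consecutive distinct values of $\beta_j(\theta)$ differ by a fixed combination of $\theta_1,\dots,\theta_d$ with positive integer coefficients. Subdividing these gaps, we obtain a word $\tau_1,\dots,\tau_M$ and integers $M_j$ such that
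\[
[0,\beta_j(\theta))=T_1(\theta)\cup\dots\cup T_{M_j}(\theta)\qquad\text{for all }\theta.
\]
Condition \eqref{compatible} follows from \eqref{noaccident}. Fix $N=Qp$ and $\varphi$ as in Proposition \ref{finite}.

Suppose that all $\beta_j(\theta)<1$. Then $t=t^0+w(\theta)/N$ belongs to $O$, and its partition is a rotation of the one with arcs
\[
I_j=\Big[\,b_{j-1}+\frac{\beta_{j-1}(\theta)}N\,,\ b_j+\frac{\beta_j(\theta)}N\Big).
\]
The point $(\w+r_j)/N$ lies in $I_j$ if $\w<\beta_j(\theta)$, and in $I_{j+1}$ otherwise. So the fiber of order $N$ of $I_j$ is $R_{m,j}$ over $T_m(\theta)$, and $R_{0,j}$ elsewhere. In particular, with $q=q_J$, the set $I_J$ is invariant under rotation by $1/q$, and the fibers of order $N/q$ of $qI_J$ are the sets $\overline R_{m,J}$.

Choose integers $\la_j\equiv\varphi(r_j)\pmod N$, $1\le j\le n$. For each $J$ and $0\le\kappa<q=q_J$, define a pattern of order $N/q$ by
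\begin{align*}
R_m&=\overline R_{m,J},& L_m^+&=\{\la_j:\ m\le M_j,\ j\in J,\ j+1\notin J\}^{(\kappa)},\\
S&=\varphi(R_{0,J})^{(\kappa)},& L_m^-&=\{\la_j:\ m\le M_j,\ j\notin J,\ j+1\in J\}^{(\kappa)}.
\end{align*}
By \eqref{counts} and Proposition \ref{finite}, the matrix $\F_{N/q}[R_0,S]$ is invertible, and hypotheses (ii) and (iii) of Lemma \ref{nondeg} hold for every $m$. Hypothesis (i) holds because the $\varphi(r_j)$ are distinct.

Adding $Nx_j$ to $\la_j$ adds $(N/q)x_j$ to the corresponding element of $L_m^\pm$. Finitely many nonzero polynomials are simultaneously nonzero at some point of $\Z^n$. By Lemma \ref{nondeg}, we can therefore choose the $\la_j$ so that all the patterns are nondegenerate. None of these choices depends on $\theta$.

Take $\theta$ in the open set of Proposition \ref{perturb}, with its sets $\Gamma_m$. Start from the partition of $\Z$ into the sets $\varphi(R_{0,j})+N\Z$. For every $j$, every $m\le M_j$ and every $\gamma\in\Gamma_m$, move the integer $\la_j+N\gamma$ from part $j+1$ to part $j$. These integers are distinct, so we obtain a partition $\La_1,\dots,\La_n$ of $\Z$.

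For each $J$ and $\kappa$, the set $\La_J^{(\kappa)}$ is the set \eqref{spectrum} of the corresponding pattern. Hence it is a Riesz spectrum for $q_JI_J$. By Proposition \ref{basic}(ii), $\La_J$ is a Riesz spectrum for $I_J$. Since $\theta\mapsto t^0+w(\theta)/N$ is an open map, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0=a_0<\dots<a_n=1$ be the endpoints, and let $1,\alpha_1,\dots,\alpha_d$ be a basis of their span over $\Q$. After dividing the $\alpha_i$ by a positive integer, we have
\[
a_j=\rho_j+\langle k_j,\alpha\rangle,\qquad\rho_j\in\Q,\quad k_j\in\Z^d.
\]
Proposition \ref{open} applies to the family $a_j(t)=\rho_j+\langle k_j,t\rangle$ and gives an open set $O'$. If $d=0$ we are done.

Otherwise, let $Q_0$ be a common denominator of the $\rho_j$. By (F3) there are a prime $P\equiv1\pmod{Q_0}$ and a point $t\in O'$ with $P\alpha-t\in\Z^d$. Then
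\[
Pa_j-a_j(t)=(P-1)\rho_j+\langle k_j,P\alpha-t\rangle\in\Z .
\]
Put $I'_j=[a_{j-1}(t),a_j(t))$ and $n_j=P|I_j|-|I'_j|$. The $n_j$ are nonnegative integers with sum $P-1$. The interval $[Pa_{j-1},Pa_j)$ consists of an integer translate of $I'_j$ followed by an interval of length $n_j$. So the fibers of order $P$ satisfy
\[
\#(I_j)_\w=n_j+\chi_{I'_j}(\w).
\]

Let $\La'_1,\dots,\La'_n$ be a partition of $\Z$ showing that $I'_1,\dots,I'_n$ is hierarchical. Split $\Z_P\setminus\{0\}$ into sets $S_j$ with $\#S_j=n_j$, and define
\[
\La_j=(S_j+P\Z)\cup P\La'_j .
\]
These sets partition $\Z$. For every $J$ we have $\#(I_J)_\w=\#S_J+\chi_{I'_J}(\w)$, and Proposition \ref{basic}(iii) shows that $\La_J$ is a Riesz spectrum for $I_J$.
\end{proof}

\begin{corollary}
Let $\Omega_1,\dots,\Omega_n$ be disjoint subsets of an interval of length $\ell$, each a finite union of intervals of positive length. There are disjoint sets $\La_1,\dots,\La_n\subset\ell^{-1}\Z$ such that, for every nonempty $J$, the set $\La_J$ is a set of stable sampling and interpolation for $PW_{\Omega_J}$.
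\end{corollary}

\begin{proof}
After an affine change of variable, apply Theorem \ref{main} to the partition formed by all the component intervals and all the gaps. Then join the frequency sets of the components of each $\Omega_j$.
\end{proof}

\begin{remark}\label{sharp}
The partition in Theorem \ref{main} has to be finite. Extending \cite{KNO}, Lee \cite{L} proved that if $t_0>t_1>\cdots$ decreases to $0$, then $\bigcup_k[t_{2k+1},t_{2k})$ has no Riesz basis of exponentials.

Nor can the Riesz bounds depend only on $n$, even for unions of measure at least $1/2$. Take $n=3$, $I_1=[0,\frac12)$ and $I_2=[\frac12,\frac12+\varepsilon)$. Suppose that the lower bounds for $J=\{1\}$ and $J=\{1,2\}$ stay away from zero as $\varepsilon\to0$. Translate the frequencies so that $0\in\La_2$, and pass to a subsequence along which $\chi_{\La_1}$ converges pointwise to some $\chi_\La$. The frame inequality passes to the limit by dominated convergence, so $E(\La)$ is complete in $L^2(I_1)$. The lower Riesz inequality for finite sums also passes to the limit, so $E(\La\cup\{0\})$ is a Riesz sequence in $L^2(I_1)$. This is impossible, since $0\notin\La$.
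\end{remark}

\end{document}
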